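\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{enumerate,vmargin}

\newcommand{\tens}{\otimes}
\newcommand{\M}{\ensuremath{\mathbb{M}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\E}{\ensuremath{\mathbb{E}}}
\newcommand{\Id}{\ensuremath{\mathrm{Id}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\sk}{\smallskip}
\newcommand{\mk}{\medskip}
\renewcommand{\leq}{\ensuremath{\leqslant}}
\renewcommand{\geq}{\ensuremath{\geqslant}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hfill \vrule height6pt width6pt depth0pt}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}[1][]{\noindent {\it Proof #1} : }{\hbox{~}\qed
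\smallskip
}

\title{Burkholder's inequality without conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Burkholder's inequality for martingale transforms on non commutative $L_p$, $1<p<\infty$, for the generalized conditional expectations of Accardi and Cecchini onto an arbitrary chain of von Neumann subalgebras. More generally, it holds for the Rota sequence of arbitrary state preserving unital completely positive maps, and so does Doob's inequality. We assume neither a Markov dilation nor any relation with the modular groups.
\end{abstract}

Rota's theorem \cite{Ro} writes the alternating products $T_1^*\cdots T_n^*T_n\cdots T_1$ of classical Markov operators as compressions of a reversed martingale. It turns the inequalities of Burkholder \cite{B} and Doob into statements about Markov operators, and Stein's Littlewood-Paley theory rests on it \cite{St}. Both inequalities have been extended to von Neumann algebras by Pisier, Xu and Junge \cite{PX,J,JX1}. These extensions need conditional expectations, and there are two reasons why one may not have any.

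The first one is Takesaki's theorem \cite{T}: a subalgebra is the range of a state preserving conditional expectation only when it is invariant under the modular group. Accardi and Cecchini \cite{AC} found a substitute which always exists, but it is in general neither a projection nor a module map. Strong convergence of the associated martingales was proved in \cite{HT,Pe}.

The second one remains even for traces. The non commutative version of Rota's construction, due to Anantharaman-Delaroche \cite{AD}, requires the Markov operators to be factorizable. Ricard \cite{R} established this property for self-adjoint Schur and Fourier multipliers and left the general case open. Haagerup and Musat \cite{HM} then showed that it can fail. They even found a self-adjoint Markov operator on a matrix algebra whose square is not factorizable, and which therefore has no Rota dilation.

We show here that neither obstruction affects the inequalities. The closest result we know without a dilation is the recent maximal ergodic theorem of Ghorui, Hong and Ray \cite{GHR}, which concerns the averages of a single positive contraction. Our main result is the inequality for martingale transforms. As far as we know, it is new already for sequences of trace preserving maps on matrix algebras, where the point is that the constant does not depend on the dimension.

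\mk

All states are normal and faithful. We use Haagerup's spaces $L_p(M)$ as in \cite{HJX}, with their trace functional $\tr$, and $D_\phi\in L_1(M)$ is the density of $\phi$. Throughout, $1<p<\infty$ and $\frac1p+\frac1q=1$. We write $a\lesssim b$ when $a\leq Cb$ for a universal constant $C$.

\begin{defi}
A channel $T:(M,\phi)\to(N,\psi)$ is a normal unital completely positive map with $\psi\circ T=\phi$. Its adjoint is the channel $T^\dagger:(N,\psi)\to(M,\phi)$ given by
$$\tr\big(D_\phi^{1/2}\,T^\dagger(b)\,D_\phi^{1/2}\,a\big)=\tr\big(D_\psi^{1/2}\,b\,D_\psi^{1/2}\,T(a)\big),\qquad a\in M,\ b\in N.$$
\end{defi}

The existence of $T^\dagger$ is proved in \cite{AC}. The Markov operators of \cite{AD,R} are the channels that intertwine the modular groups, and for them $T^\dagger$ is the usual adjoint. For any channel, the formula
$$D_\phi^{1/2p}aD_\phi^{1/2p}\mapsto D_\psi^{1/2p}T(a)D_\psi^{1/2p}$$
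defines a positive contraction from $L_p(M)$ to $L_p(N)$ \cite[Section 5]{HJX}. We still call it $T$. Its Banach space adjoint is $T^\dagger$ acting on $L_q(N)$.

\begin{thm}\label{main}
Let $T_n:(M_{n-1},\phi_{n-1})\to(M_n,\phi_n)$, $n\geq1$, be channels. Put $S_0=\Id$ and
$$S_n=T_1^\dagger\cdots T_n^\dagger\,T_n\cdots T_1.$$
There is a constant $C_p\lesssim\max(p,q)^6$, depending only on $p$, with the following properties.
\begin{enumerate}[\rm(i)]
\item For every $x\in L_p(M_0)$, every $N$ and all scalars $|\varepsilon_n|\leq1$,
$$\Big\|\sum_{n=1}^N\varepsilon_n(S_{n-1}-S_n)(x)\Big\|_p\leq C_p\|x\|_p.$$
\item For every positive $x\in L_p(M_0)$, there is $a\in L_p(M_0)$ with $\|a\|_p\leq C_p\|x\|_p$ and $S_n(x)\leq a$ for all $n\geq1$.
\end{enumerate}
\end{thm}

The proof has two parts. We first obtain an estimate of restricted type for the Hessian of the entropy, using relative entropy as a Bellman function in the spirit of \cite{NT}. With a trace, real interpolation would finish the proof. It is not available for a general state, and we replace it by a matrix amplification with a non tracial weight.

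\mk

We begin with some reductions. Set
$$[x,y]_n=\tr(S_n(x)y)=\tr\big(T_n\cdots T_1(x)\;T_n\cdots T_1(y)\big),\qquad x\in L_p(M_0),\ y\in L_q(M_0).$$
It suffices to prove, for positive $x$, $y$ and $y_n$ with $\sum_{n=1}^Ny_n=y$, that
\begin{equation}\label{goal}
\sum_{n=1}^N\big|[x,y]_{n-1}-[x,y]_n\big|+\sum_{n=1}^N[x,y_n]_n\ \lesssim\ \max(p,q)^6\,\|x\|_p\|y\|_q.
\end{equation}
Indeed, (i) follows by duality, as every element is a combination of four positive ones. For positive $z_1,\dots,z_N\in L_p$, the least norm of a common majorant is the supremum of $\sum\tr(z_ny_n)$ over $y_n\geq0$ with $\|\sum y_n\|_q\leq1$ (see \cite{J} and \cite[Section 7]{HJX}). So (ii) follows by weak compactness.

We next use Haagerup's reduction theorem \cite[Sections 2 and 3]{HJX}. Any $(M,\phi)$ embeds, with a state preserving conditional expectation, in some $(\mathcal R,\hat\phi)$ containing an increasing sequence of subalgebras $\mathcal R_m$ with two properties:
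\begin{itemize}
\item there are $\hat\phi$-preserving conditional expectations $\E_m$ onto $\mathcal R_m$, and they tend strongly to the identity on $L_r(\mathcal R)$ for $r<\infty$;
\item on $\mathcal R_m$, the state $\hat\phi$ has a bounded density with bounded inverse with respect to a finite normal faithful trace.
\end{itemize}
So the restriction $P_m:M\to\mathcal R_m$ of $\E_m$ is a channel, and $P_m^\dagger P_m\to\Id$ strongly on $L_r(M)$. Do this for each $M_n$. Replace $T_n$ by $P_{n,m}T_nP_{n-1,m}^\dagger$, and replace $x,y,y_n$ by their images under $P_{0,m}$. The norms do not increase, and each bracket in (\ref{goal}) is the limit of the new ones as $m\to\infty$.

We may thus assume that each $M_n$ has a finite trace, always denoted by $\tau$, and that $\phi_n=\tau(\rho_n\,\cdot)$ with $\rho_n,\rho_n^{-1}\in M_n$. We write $\rho=\rho_0$. The maps
$$\Phi_n(f)=\rho_n^{1/2}\,T_n\big(\rho_{n-1}^{-1/2}f\rho_{n-1}^{-1/2}\big)\,\rho_n^{1/2}$$
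are completely positive, preserve the traces and send $\rho_{n-1}$ to $\rho_n$. We call any data $(M_n,\tau,\rho_n,\Phi_n)$ with these properties a \emph{chain}; we do not require $\tau(\rho)=1$. For $f\in M_0$, put $f^{(n)}=\Phi_n\cdots\Phi_1(f)$. Then, for $x,y\in M_0$,
\begin{equation}\label{kms}
[x,y]_n=\tau\big(\rho_n^{-1/2}f^{(n)}\rho_n^{-1/2}g^{(n)}\big),\qquad\text{where } f=\rho^{1/2q}x\rho^{1/2q},\quad g=\rho^{1/2p}y\rho^{1/2p}.
\end{equation}

\mk

We first work with another bilinear form on a chain. Let $L$ and $R$ denote left and right multiplications. The derivative of the logarithm at a positive invertible $\sigma$ is
$$\D_\sigma(h)=\int_0^\infty(\sigma+r)^{-1}h(\sigma+r)^{-1}\,dr=\ell(L_\sigma,R_\sigma)h,\qquad \ell(a,b)=\frac{\log a-\log b}{a-b}.$$
This map is completely positive and $\D_\sigma(\sigma)=1$. We define symmetric bilinear forms on $M_0$ by
$$b_n(f,g)=\tau\big(\D_{\rho_n}(f^{(n)})\,g^{(n)}\big),\qquad d_n=b_{n-1}-b_n.$$
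Note that $b_n(f,g)\geq0$ when $f,g\geq0$, and that $b_n(f,g)\leq\tau(g)$ if moreover $f\leq\rho$.

For positive invertible $u,v\in M_0$, the elements $u^{(n)}$ and $v^{(n)}$ are invertible, and we put
\begin{eqnarray*}
\delta_n(u)&=&\tau\big(u^{(n-1)}\log u^{(n-1)}\big)-\tau\big(u^{(n)}\log u^{(n)}\big),\\
H_n(u,v)&=&\tau\big(u^{(n)}(\log u^{(n)}-\log v^{(n)})\big)-\tau(u)+\tau(v).
\end{eqnarray*}
With primes denoting derivatives, we have $\delta_n''(\rho)=d_n$ and
\begin{equation}\label{breg}
H_{n-1}(u,v)-H_n(u,v)=\delta_n(u)-\delta_n(v)-\delta_n'(v)(u-v).
\end{equation}

The first assertion below is the classical monotonicity of relative entropy and of its Hessian; we use an integral representation as in \cite{LR}. The second one says that $d_n$ also controls $\delta_n$ in the complex domain. Behind it is the operator convexity of relative entropy along lines, which was used by Fawzi and Saunderson \cite{FS} in convex optimization.

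\begin{prop}\label{step}
One has $H_{n-1}(u,v)\geq H_n(u,v)$, and $d_n(f^*,f)\geq0$ for all $f\in M_0$.

If $0\leq f,g\leq\rho$, the function
$$\psi(z)=\delta_n'(\rho-zg)(f)-\delta_n'(\rho)(f),\qquad -1<z<1,$$
extends holomorphically to the unit disc, with $\psi'(0)=-d_n(f,g)$ and
$$|\psi(z)|\leq d_n(f,f)+d_n(g,g)\qquad\text{for } |z|\leq\tfrac12.$$
\end{prop}

\begin{pf}
Replacing all elements by their images in $M_{n-1}$, we may assume that $n=1$. We write $\Phi=\Phi_1$ and $\delta=\delta_1$. Let $\mathcal H$ be the Hilbert space obtained from $M_0\tens M_1$ with the scalar product
$$\la x\tens y,x'\tens y'\ra=\tau(y^*\Phi(x^*x')y').$$
It carries a left action of $M_0$ and a commuting right action of $M_1$. The vector $\xi=1\tens1$ satisfies $\la\xi,x\xi y\ra=\tau(\Phi(x)y)$. For self-adjoint $u$ and $s>0$, put
$$\eta(u)=u\xi-\xi\Phi(u),\qquad \A_s(u)=L_u+sR_{\Phi(u)}.$$
Both are linear in $u$, and $\A_s(u)\geq0$ when $u\geq0$. For $a,b>0$,
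$$a\log\frac ab-a+b=\int_0^\infty\frac{(a-b)^2}{a+sb}\,d\nu(s),\qquad d\nu(s)=\frac{s\,ds}{(1+s)^2}.$$
We apply this to the commuting operators $L_u$ and $R_{\Phi(u)}$ and evaluate at $\xi$. For $u$ positive invertible, this gives
$$\delta(u)=\tau(u)-\tau(\Phi(1)\Phi(u))+\int_0^\infty\la\eta(u),\A_s(u)^{-1}\eta(u)\ra\,d\nu(s).$$

Fix a positive invertible $v$. Let $\zeta_s=\A_s(v)^{-1}\eta(v)$ and $r_s(h)=\eta(h)-\A_s(h)\zeta_s$, which is linear in $h$. Then $\eta(v+h)=\A_s(v+h)\zeta_s+r_s(h)$. So the integrand at $u=v+h$ equals
$$\la\zeta_s,\A_s(v+h)\zeta_s\ra+2\,\mathrm{Re}\,\la\zeta_s,r_s(h)\ra+\la r_s(h),\A_s(v+h)^{-1}r_s(h)\ra.$$
Each term is $O(1/(1+s))$, hence integrable. The first two are affine in $h$ and the last one is of second order. Therefore
\begin{equation}\label{rem}
\delta(v+h)-\delta(v)-\delta'(v)(h)=\int_0^\infty\la r_s(h),\A_s(v+h)^{-1}r_s(h)\ra\,d\nu(s).
\end{equation}
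By (\ref{breg}), this proves that $H_0\geq H_1$.

Now take $v=\rho$ and put
$$a_s(h)=\A_s(\rho)^{-1/2}r_s(h),\qquad B_s(h)=\A_s(\rho)^{-1/2}\A_s(h)\A_s(\rho)^{-1/2}.$$
By (\ref{rem}), $d_1(h,h)=2\int\|a_s(h)\|^2d\nu\geq0$ for self-adjoint $h$. As $d_1$ is symmetric, $d_1(f^*,f)\geq0$ for all $f$.

If $0\leq f,g\leq\rho$, then $B_s(f)$ and $B_s(g)$ are contractions. Let $Q_s=(1-zB_s(g))^{-1}$. Differentiating (\ref{rem}) at $h=-zg$ in the direction $f$, we find
$$\psi(z)=-\int_0^\infty\Big(z\la a_s(f),Q_sa_s(g)\ra+z\la a_s(g),Q_sa_s(f)\ra+z^2\la a_s(g),Q_sB_s(f)Q_sa_s(g)\ra\Big)d\nu(s).$$
The right hand side is holomorphic for $|z|<1$. When $|z|\leq\frac12$ we have $\|Q_s\|\leq2$, so the integrand is bounded by
$$2\|a_s(f)\|\|a_s(g)\|+\|a_s(g)\|^2\leq2\|a_s(f)\|^2+2\|a_s(g)\|^2.$$
Finally $\psi'(0)=-\delta''(\rho)(f,g)=-d_1(f,g)$.
\end{pf}

We can now prove the restricted estimate. Constant sequences would be enough for (i); decreasing ones are needed for (ii).

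\begin{prop}\label{restr}
In any chain, let $\rho\geq f_1\geq\dots\geq f_N\geq0$ and $\rho\geq g_1\geq\dots\geq g_N\geq0$. Let $t,m>0$ with $\tau(f_1)\leq t$ and $\tau(g_1)\leq m$. Then
$$\sum_{n=1}^N|d_n(f_n,g_n)|\lesssim\min(t,m)\Big(1+\Big|\log\frac mt\Big|\Big)^3.$$
\end{prop}

\begin{pf}
By symmetry we may assume that $\lambda=t/m\leq1$. Let $\psi_n$ be the function given by Proposition \ref{step} for $n$, $f_n$ and $g_n$. Since $b_n(f,f)$ is increasing in $f\geq0$, we have
$$\sum_nd_n(f_n,f_n)\leq b_0(f_1,f_1)\leq t,$$
and similarly $\sum_nd_n(g_n,g_n)\leq m$. Hence
\begin{equation}\label{crude}
\sum_n|\psi_n(z)|\leq2m\qquad\text{for complex } |z|\leq\tfrac12.
\end{equation}

There is a much better bound for real $z\in[0,\frac12]$. For $0\leq f,g\leq\rho$, set $\sigma=\rho-zg$ and
$$K_n(f,g)=H_n(f+\lambda\rho,\lambda\sigma).$$
The derivatives of $K_n$ in $f$ and in $g$, in a direction $h\geq0$, are
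$$\tau\Big(h^{(n)}\big(\log(f^{(n)}+\lambda\rho_n)-\log(\lambda\sigma^{(n)})\big)\Big)\qquad\text{and}\qquad z\,\tau\Big(h^{(n)}\big(\D_{\sigma^{(n)}}(f^{(n)}+\lambda\rho_n)-\lambda\big)\Big).$$
Both are nonnegative, because $f+\lambda\rho\geq\lambda\sigma$. So $K_n$ is increasing in each variable, and $K_n\geq K_n(0,0)=0$. We also have $\rho\leq2\sigma$ and $f+\lambda\rho\leq4\sigma$. Integrating the derivatives from $(0,0)$ to $(0,g_1)$, and then to $(f_1,g_1)$, gives
$$K_0(f_1,g_1)\leq\lambda\tau(g_1)+\tau(f_1)\log\frac4\lambda\leq t\Big(1+\log\frac4\lambda\Big).$$

By Proposition \ref{step}, $k_n=K_{n-1}-K_n$ is nonnegative. From the identity
$$K_n(f,0)+K_n(0,g)-K_n(f,g)=\tau\big(f^{(n)}(\log\sigma^{(n)}-\log\rho_n)\big)$$
we get
$$\psi_n(z)=k_n(f_n,0)+k_n(0,g_n)-k_n(f_n,g_n).$$
Since $K_n$ is increasing and the sequences are decreasing, the sum over $n$ of each of these three terms telescopes and is at most $K_0(f_1,g_1)$. Thus
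\begin{equation}\label{fine}
\sum_n|\psi_n(z)|\leq A:=3t\Big(1+\log\frac4\lambda\Big)\qquad\text{for } 0\leq z\leq\tfrac12.
\end{equation}

Choose signs such that $\Psi=\sum\pm\psi_n$ satisfies $\Psi'(0)=\sum|d_n(f_n,g_n)|$. Let $P$ be the Taylor polynomial of $\Psi$ at $0$ of degree $j\geq1$. By (\ref{crude}) and Cauchy's estimates, $|\Psi-P|\leq2^{1-j}m$ on $[0,\frac14]$. Markov's inequality for polynomials and (\ref{fine}) yield
$$\Psi'(0)=P'(0)\leq8j^2\sup_{[0,1/4]}|P|\leq8j^2(A+2^{1-j}m).$$
It remains to take $j=\lceil\log_2(2/\lambda)\rceil$.
\end{pf}

To interpolate, we need a version in which the left and right sides of $f$ and $g$ have different sizes.

\begin{prop}\label{corner}
In any chain, let $V,V',W,W'\in M_0$ be contractions and $\mu_1,\dots,\mu_4>0$, with
$$\tau(\rho V^*V)\leq\mu_1,\quad\tau(\rho V'^*V')\leq\mu_2,\quad\tau(\rho W^*W)\leq\mu_3,\quad\tau(\rho W'^*W')\leq\mu_4.$$
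For $c\in M_0$, put
$$F(c)=\rho^{1/2}V^*cV'\rho^{1/2},\qquad G(c)=\rho^{1/2}W'^*cW\rho^{1/2},$$
and let $F=F(1)$, $G=G(1)$. If $c_n\geq0$ and $\sum_{n=1}^Nc_n=1$, then
$$\sum_{n=1}^N|d_n(F,G)|+\Big|\sum_{n=1}^Nb_n(F,G(c_n))\Big|\lesssim\kappa^3\min(m_1,m_2,m_3),$$
where $\kappa=1+\log(\max\mu_i/\min\mu_i)$ and
$$m_1=\min(\mu_1\mu_2,\mu_3\mu_4)^{1/2},\quad m_2=\min(\mu_1\mu_4,\mu_2\mu_3)^{1/2},\quad m_3=\min(\mu_1,\mu_2)^{1/2}(\mu_3\mu_4)^{1/4}.$$
\end{prop}

\begin{pf}
We start with two estimates. The first one is that, for any decreasing sequences $(C_n)$ and $(C_n')$ of positive contractions,
\begin{equation}\label{pole}
\sum_n|d_n(F(C_n'),G(C_n))|\lesssim\kappa^3m_1.
\end{equation}
Let $\gamma=(\mu_2/\mu_1)^{1/4}$ and $\Gamma=(\gamma+\gamma^{-1})^2$. For $\omega^4=1$, put $V_\omega=\gamma V+\omega\gamma^{-1}V'$ and $W_\omega=W'+\omega W$. By polarization,
$$V^*cV'=\tfrac14\sum_\omega\bar\omega\,V_\omega^*cV_\omega,\qquad W'^*cW=\tfrac14\sum_\omega\bar\omega\,W_\omega^*cW_\omega.$$
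Proposition \ref{restr} applies to the sequences
$$\Gamma^{-1}\rho^{1/2}V_\omega^*C_n'V_\omega\rho^{1/2}\qquad\text{and}\qquad\tfrac14\rho^{1/2}W_{\omega'}^*C_nW_{\omega'}\rho^{1/2},$$
with $t=4(\mu_1\mu_2)^{1/2}/\Gamma$ and $m=(\mu_3+\mu_4)/2$. As $|\log(m/t)|\lesssim\kappa$, the left hand side of (\ref{pole}) is $\lesssim\Gamma t\kappa^3=4\kappa^3(\mu_1\mu_2)^{1/2}$. Exchanging the roles of $F$ and $G$ gives the bound $\kappa^3(\mu_3\mu_4)^{1/2}$, hence (\ref{pole}).

The second estimate is
\begin{equation}\label{hilb}
b_0(F^*,F)\leq2\kappa\min(\mu_1,\mu_2),\qquad b_0(G^*,G)\leq2\kappa\min(\mu_3,\mu_4).
\end{equation}
Put $X=V^*V'$. In $L_2(M_0,\tau)$ we have
$$b_0(F^*,F)=\la X,L_\rho R_\rho\,\ell(L_\rho,R_\rho)X\ra,\qquad\la X,L_\rho X\ra\leq\mu_1,\qquad\la X,R_\rho X\ra\leq\mu_2.$$
For $a,b>0$ and $r\geq1$,
$$ab\,\ell(a,b)\leq b\,(1+\log_+(a/b))\leq b\,(1+\log r)+a/r.$$
Taking $r=\max\mu_i/\min\mu_i$, we get $b_0(F^*,F)\leq(\kappa+1)\mu_2$. The three other bounds in (\ref{hilb}) follow by symmetry.

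Consider the first sum in the statement. It is $\lesssim\kappa^3m_1$ by (\ref{pole}). The forms $d_n$ are positive and $\sum_nd_n(F^*,F)\leq b_0(F^*,F)$, so the Cauchy-Schwarz inequality and (\ref{hilb}) also bound it by
$$b_0(F^*,F)^{1/2}\,b_0(G^*,G)^{1/2}\leq2\kappa\min(m_2,m_3).$$

We turn to $\Lambda=\sum_nb_n(F,G(c_n))$. With $C_n=\sum_{k\geq n}c_k$, a summation by parts gives
\begin{equation}\label{abel}
\Lambda=b_0(F,G)-\sum_nd_n(F,G(C_n)).
\end{equation}
Using (\ref{pole}) with $(W,W')$ in place of $(V,V')$, we get
$$\sum_nd_n(G(C_n)^*,G(C_n))\lesssim\kappa^3(\mu_3\mu_4)^{1/2}.$$
So the Cauchy-Schwarz inequality and (\ref{hilb}) show that $|\Lambda|\lesssim\kappa^2m_3$.

Let $\Lambda_1$ be the sum $\Lambda$ formed with $(V,V,W,W)$, and $\Lambda_2$ the one formed with $(V',V',W',W')$. For these, $F$ and $G$ lie between $0$ and $\rho$. By (\ref{abel}) and Proposition \ref{restr},
$$\Lambda_1\lesssim\kappa^3\min(\mu_1,\mu_3),\qquad\Lambda_2\lesssim\kappa^3\min(\mu_2,\mu_4).$$
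If $(X_{ij})$ and $(Z_{ij})$ are positive in $\M_2(M_n)$, the scalar matrix $(\tau(X_{ij}Z_{ji}))$ is positive. Since $f\mapsto f^{(n)}$ and $\D_{\rho_n}$ are completely positive, it follows that $|\Lambda|^2\leq\Lambda_1\Lambda_2$. Thus $|\Lambda|\lesssim\kappa^3\min(m_1,m_2)$.
\end{pf}

The last tool encodes an element of $L_r$ by a single row contraction. It is a discrete form of the fact that, in Haagerup's construction, a positive element of $L_r$ is determined by one of its spectral projections.

\begin{prop}\label{row}
Let $1<r<\infty$ and let $x\in M_0$ be positive invertible with $\tau(x^r)=1$. There is a finitely supported family $(v_k)_{k\in\Z}$ in $M_0$ such that
$$x^{1/2}\rho^{1/2-1/2r}=\sum_k2^{k/2r}v_k\rho^{1/2},\qquad\sum_kv_kv_k^*\leq1,\qquad\sum_k2^k\tau(\rho v_k^*v_k)\leq4.$$
\end{prop}

\begin{pf}
Let $e_i$ be the spectral projection of $x^r$ for $(2^{i-1},2^i]$, and $\pi_j$ that of $\rho$ for $[2^j,2^{j+1})$. Only finitely many of them are nonzero. The elements
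$$a=\sum_i(2^{-i}x^r)^{1/2r}e_i,\qquad b=\sum_j(2^j\rho^{-1})^{1/2r}\pi_j$$
are contractions, and $b$ commutes with $\rho$. Put $u_k=\sum_je_{j+k}\pi_j$ and $v_k=au_kb$. Then
$$\sum_k2^{k/2r}v_k\rho^{1/2}=a\sum_{j,k}2^{(j+k)/2r}e_{j+k}\pi_j\,\rho^{1/2-1/2r}=x^{1/2}\rho^{1/2-1/2r}.$$
Next, $\sum_ku_ku_k^*=\sum_{i,j}e_i\pi_je_i=1$, which gives the second property. Finally,
$$\sum_k2^k\tau(v_k\rho v_k^*)\leq\sum_k2^k\tau(u_k\rho u_k^*)\leq\sum_{j,k}2^{j+k+1}\tau(e_{j+k}\pi_j)=2\sum_i2^i\tau(e_i)\leq4.$$
\end{pf}

\begin{pf}[of Theorem \ref{main}]
We prove (\ref{goal}). By density and homogeneity, we may assume that $x$ and the $y_n$ belong to $M_0$, that $x$ and $y$ are invertible, and that $\|x\|_p=\|y\|_q=1$. Write $y_n=y^{1/2}c_ny^{1/2}$, with $c_n\geq0$ and $\sum c_n=1$.

Let $(v_k)$ and $(w_k)$ be given by Proposition \ref{row} for $(x,p)$ and $(y,q)$. Let $I\subset\Z$ be the support of $(v_k)$, and for $c\in M_0$ put
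$$f_{k,l}=\rho^{1/2}v_k^*v_l\rho^{1/2},\qquad g_{l,k}(c)=\rho^{1/2}w_l^*cw_k\rho^{1/2}.$$
We expand (\ref{kms}) and use $\frac1{2p}+\frac1{2q}=\frac12$. This gives
\begin{equation}\label{expand}
[x,y^{1/2}cy^{1/2}]_n=\sum_{s,s'\in\Z}2^{(s+s')/2q}\sum_{k,l\in I}2^{(k+l)/2}\,\tau\big(\rho_n^{-1/2}f_{k,l}^{(n)}\rho_n^{-1/2}\,g_{l+s',k+s}(c)^{(n)}\big).
\end{equation}

Fix $s,s'\in\Z$ and $\theta\in\R$, and let $J=I\times\{1,2\}$. Consider the chain formed by the algebras $M_n\tens\M_J$, the traces $\tau\tens\Tr$, the maps $\Phi_n\tens\Id$ and the densities
$$\tilde\rho_n=\rho_n\tens\sum_{k\in I}2^k\big(e^\theta e_{(k,1),(k,1)}+e_{(k,2),(k,2)}\big).$$
We denote its forms by $\tilde b_n$ and $\tilde d_n$. Choose any index $o\in J$ and put
\begin{align*}
V&=\sum_{k\in I}v_k\tens e_{o,(k,1)}, & V'&=\sum_{l\in I}v_l\tens e_{o,(l,2)},\\
W&=\sum_{k\in I}w_{k+s}\tens e_{o,(k,1)}, & W'&=\sum_{l\in I}w_{l+s'}\tens e_{o,(l,2)}.
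\end{align*}
By Proposition \ref{row}, these are contractions and they satisfy the assumptions of Proposition \ref{corner} with
$$(\mu_1,\mu_2,\mu_3,\mu_4)=4\,(e^\theta,\ 1,\ e^\theta2^{-s},\ 2^{-s'}).$$
Let $F$ and $G(c)=G(c\tens1)$ be the corresponding elements. Computing entry by entry,
$$\tilde b_n(F,G(c))=\sum_{k,l\in I}e^\theta2^{k+l}\,\tau\Big(\big(\ell(e^\theta2^kL_{\rho_n},2^lR_{\rho_n})f_{k,l}^{(n)}\big)\,g_{l+s',k+s}(c)^{(n)}\Big).$$
For $a,b>0$, we have
$$\int_\R e^{\theta/2}\ell(e^\theta a,b)\,d\theta=\frac1{\sqrt{ab}}\int_\R\frac{r\,dr}{2\sinh(r/2)}=\frac{\pi^2}{\sqrt{ab}},$$
and the convergence is uniform for $a,b$ in compact subsets of $(0,\infty)$. So (\ref{expand}) becomes
\begin{equation}\label{transfer}
[x,y^{1/2}cy^{1/2}]_n=\frac1{\pi^2}\sum_{s,s'}2^{(s+s')/2q}\int_\R e^{-\theta/2}\,\tilde b_n(F,G(c))\,d\theta,\qquad n\geq0,
\end{equation}
where $\tilde b_n$, $F$ and $G$ depend on $(\theta,s,s')$.

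With our values of the $\mu_i$, the numbers $m_1,m_2,m_3$ of Proposition \ref{corner} are equal to $4e^{\theta/2}2^{-(s+s')/4}$ multiplied respectively by
$$2^{-|s+s'|/4},\qquad2^{-|s-s'|/4},\qquad e^{-|\theta|/4}.$$
Hence $\min(m_1,m_2,m_3)=4e^{\theta/2}2^{-(s+s')/4}e^{-\Delta}$, where
$$\Delta=\tfrac14\max\big((|s|+|s'|)\log2,\ |\theta|\big).$$
Moreover $\kappa\lesssim1+\Delta$. Put $\beta=|1-2/q|<1$, so that $2^{(s+s')(1/2q-1/4)}\leq e^{\beta\Delta}$.

We apply (\ref{transfer}) with $c=1$ for the first sum in (\ref{goal}), and with $c=c_n$ for the second one. By Proposition \ref{corner}, the left hand side of (\ref{goal}) is at most
\begin{multline*}
\frac1{\pi^2}\sum_{s,s'}2^{(s+s')/2q}\int_\R e^{-\theta/2}\Big(\sum_n|\tilde d_n(F,G)|+\Big|\sum_n\tilde b_n(F,G(c_n))\Big|\Big)d\theta\\
\lesssim\sum_{s,s'}\int_\R(1+\Delta)^3e^{-(1-\beta)\Delta}\,d\theta\ \lesssim\ (1-\beta)^{-6}.
\end{multline*}
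As $1-\beta=2/\max(p,q)$, this is (\ref{goal}).
\end{pf}

The theorem applies in particular to all Markov operators, factorizable or not. When all the $T_n$ are equal to a self-adjoint $T$, we have $S_n=T^{2n}$, which is the sequence dilated in \cite{R}. Replacing $T_n$ by $T_n\tens\Id_{\M_k}$ shows that the transforms in (i) are completely bounded, with the same constant.

\mk

We now come to subalgebras. If $\iota:\mathcal N\to M$ is the inclusion of a unital von Neumann subalgebra, equipped with the restriction of $\phi$, its generalized conditional expectation is $\E_{\mathcal N}=\iota\circ\iota^\dagger$ \cite{AC}. It is the usual conditional expectation when that one exists.

\begin{cor}
Let $(\mathcal N_n)_{n\geq0}$ be any increasing or decreasing sequence of unital von Neumann subalgebras of $(M,\phi)$, and put $\E_n=\E_{\mathcal N_n}$. For every $x\in L_p(M)$, the series $\sum_n(\E_n-\E_{n-1})(x)$ converges unconditionally in $L_p(M)$, and
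$$\Big\|\sum_{n\geq1}\varepsilon_n(\E_n-\E_{n-1})(x)\Big\|_p\leq C_p\|x\|_p\qquad\text{whenever } |\varepsilon_n|\leq1.$$
If $x\geq0$, the $\E_n(x)$ have a common majorant of norm at most $C_p\|x\|_p$.
\end{cor}

\begin{pf}
Take a finite part of the sequence and list it in decreasing order as $M=M_0\supset M_1\supset\dots\supset M_N$. Let $T_n$ be the adjoint of the inclusion of $M_n$ in $M_{n-1}$. Then $T_n\cdots T_1$ is the adjoint of the inclusion of $M_n$ in $M$, so that $S_n=\E_{M_n}$. Theorem \ref{main} gives both estimates for finite families.

As $L_p(M)$ is reflexive, it does not contain $c_0$, so a series whose finite signed sums are bounded converges unconditionally. The majorant is obtained by weak compactness.
\end{pf}

The corollary is not obvious even in simple situations. Let $M=L_\infty(\Omega;\M_d)$ and $\phi(x)=\int\Tr(wx)$, where the matrix weight $w$ is positive definite almost everywhere. Take the subalgebras given by a filtration of $\Omega$, with classical expectations $E_n$, and let $w_n=E_n(w)$. Then $\E_n$ acts on $L_p(\Omega;S_p^d)$ by
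$$x\mapsto w^{1/2p}\,w_n^{-1/2}\,E_n\big(w^{1/2q}\,x\,w^{1/2q}\big)\,w_n^{-1/2}\,w^{1/2p}.$$
Both inequalities hold for these maps with no condition of $A_p$ type on $w$, and with constants independent of $d$. They hold in the same way for the algebras of the first $n$ sites of a quantum spin chain, in any state that is faithful on the von Neumann algebra it generates.

\sk

By the non commutative Khintchine inequalities, (i) gives the upper Burkholder-Gundy estimate. For instance, when $p\geq2$,
$$\Big\|\Big(\sum_n|(S_{n-1}-S_n)(x)|^2\Big)^{1/2}\Big\|_p\lesssim C_p\|x\|_p,$$
and the same is true with rows in place of columns. There is no lower estimate in this generality, because the $S_n$ are not projections. Indeed, for $T_n=(1-\epsilon)\Id+\epsilon\,\phi(\cdot)1$, the square function has norm $O(\sqrt\epsilon)\|x\|_p$.

Our constant is larger than the one for genuine martingales, whose optimal order is $\max(p,q)$ in (i) \cite{Ra} and $q^2$ in (ii) \cite{JX2}. We do not know the optimal orders for general channels. We also leave open whether $S_n$ can always be written as $Q\circ E_n\circ J$, for a genuine filtration $(E_n)$ and bounded maps $J$ and $Q$ between non commutative $L_p$-spaces.

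\end{document}
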